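\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\ve}{\varepsilon}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Boundary consistency on quad-graphs:\\[1mm]
Complete classification for the ABS list}
\end{center}
\begin{center}
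Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Boundary consistency is the form taken by the set-theoretical reflection equation on quad-graphs. We find all its non-degenerate rational solutions for every equation of the Adler--Bobenko--Suris list. Nothing is assumed about the degree, symmetry or factorization of the boundary equation, or about the way the boundary changes the lattice parameter. For Adler's equation $Q4$, the non-trivial solutions are the Dirichlet conditions and the foldings, and the latter include a three-parameter family. This family has a counterpart for every equation of the list. All remaining solutions belong to the degenerate equations and are given explicitly.
\end{abstract}

\section*{Introduction}

Consistency around the cube is the counterpart of the Yang--Baxter equation for fields living on the vertices of a quad-graph. Adler, Bobenko and Suris (ABS) turned it into a classification tool. Their list of scalar equations \cite{ABS,ABS2}, headed by Adler's equation $Q4$ \cite{Adler}, is now a standard reference point for discrete integrability.

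In the presence of a boundary, the Yang--Baxter equation is supplemented by the reflection equation \cite{Che,Sk}. Caudrelier, Cramp\'e and Zhang \cite{CCZ1} studied its set-theoretical version, constructed solutions by folding quadrirational Yang--Baxter maps, and proposed to carry the theory over to quad-graphs. They did so in \cite{CCZ2}. There the boundary is made of triangles, each carrying a boundary equation, and the cube is replaced by half of a rhombic dodecahedron. That paper gives examples for the ABS list and leaves their systematic classification as an open problem. Caudrelier, van der Kamp and Zhang \cite{CKZ} introduced dual boundary equations and used them to build Lax pairs and integrable maps. The most extensive results are those of Sun and Zhang \cite{SZ}. They listed the factorizations of the ABS polynomials into pairs of dual boundary equations, and selected integrable ones by splitting the rhombic dodecahedron into two equivalent halves. These constructions start from a folding or a factorization of prescribed form, so they do not show that there are no other solutions. For the related problem for differential-difference lattices, see \cite{AH}.

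In this article we solve the classification problem. We allow any boundary equation $z=F(x,y;a)$ with $F$ rational and depending on $x$, and any non-constant map $\sigma$ of the lattice parameter. The answer is Theorem \ref{main}. It shows that affine-linearity in the boundary values and the existence of a $2\times2$ boundary matrix follow from consistency. It also contains, for each reflection $\sigma(a)=\mu-a$, a projective plane of integrable boundary equations. Except for $H1$, $Q1_0$ and $A1_0$, a generic member of this plane has a dual equation which is \emph{not} integrable. These members do not occur in \cite{CCZ2} and, as far as we know, are new. They can be viewed as Dirichlet conditions dressed by a B\"acklund transformation, a mechanism known in continuous field theory \cite{SSW,BU}. We claim no novelty for the other types of solutions, of which many instances are in \cite{CCZ2,SZ}.

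In the first section we recall the ABS equations and rewrite boundary consistency as a reflection equation. In the second section we expand this equation at coinciding lattice parameters, state the classification and prove it. No computer algebra is needed. We end with some open problems.

\section{Boundary consistency}

\subsection{The ABS equations}

Fields take values in $\CC\PP^1$, and polynomial relations are understood homogeneously. In a quad equation $Q(x,u,v,w;a,b)=0$, the vertex $w$ is opposite to $x$. The edges $xu$, $vw$ carry the parameter $a$, and the edges $xv$, $uw$ carry $b$. We use additive parameters, and $\delta\in\{0,1\}$. The equations of type Q are
\begin{equation}\label{typeQ}
Q=s(a)(xu+vw)-s(b)(xv+uw)-s(a-b)(xw+uv)+s(a)s(b)s(a-b)\,W,
\end{equation}
with $s$ and $W$ as in Table \ref{tabQ}. There $\sn$ has modulus $k$, with $k^2\ne0,1$, and quarter periods ${\sf K},i{\sf K}'$.

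\begin{table}[htb]
\centering\small
$\begin{array}{|c|c|c|c|c|c|}
\hline
\text{Type}&s(a)&W(x,u,v,w;a,b)&r(x)&\Delta&\Omega\\ \hline
Q1_\delta&a&\delta^2&\delta^2&\{\infty\},\text{ or }\CC\PP^1\text{ if }\delta=0&\{0\}\\
Q2&a&x+u+v+w-a^2+ab-b^2&4x&\{\infty\}&\{0\}\\
Q3_\delta&\sinh a&\delta^2&x^2+\delta^2&\{\infty\},\text{ or }\{0,\infty\}\text{ if }\delta=0&i\pi\ZZ\\
Q4&\sn a&1+k^2xuvw&(1-x^2)(1-k^2x^2)&\emptyset&2{\sf K}\ZZ+i{\sf K}'\ZZ\\ \hline
\end{array}$
\caption{Equations of type Q}\label{tabQ}
\end{table}

The equations of type H are
\begin{align*}
H1:&\quad (x-w)(u-v)+b-a,\\
H2:&\quad (x-w)(u-v)+(b-a)(x+u+v+w+a+b),\\
H3_\delta:&\quad e^a(xu+vw)-e^b(xv+uw)+\delta(e^{2a}-e^{2b}).
\end{align*}
The remaining equations $A1_\delta$ and $A2$ become $Q1_\delta$ and $Q3_0$ when $(u,v)$ is replaced by $(-u,-v)$ and $(1/u,1/v)$ respectively. Our graphs are bipartite, with all boundary vertices of one colour, so these two need no separate treatment.

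To each $Q$ we attach an equation $T$ of type Q. We put $T=Q$ if $Q$ is of type Q, and $T=Q1_0,\,Q1_1,\,Q3_0$ for $Q=H1,\,H2,\,H3_\delta$ respectively. The symbols $s,r,\Delta,\Omega$ always refer to $T$. We define a biquadratic $h(x,u;a)$ by
\[
s(a)\,h(x,u;a)=x^2+u^2-2s'(a)xu-s(a)^2\,W(x,u,u,x;a,a)
\]
for type Q, and by $h=1$, $h=2(x+u+a)$, $h=-2(xu+\delta e^a)$ for $H1$, $H2$, $H3_\delta$. Its polarization $h(x;u,v;a)$ is the symmetric bi-affine function of $u,v$ that equals $h(x,u;a)$ at $v=u$. The same objects for $T$ are denoted by $g$. They are odd in $a$.

We use the following standard facts. Property (P2) is proved in \cite{ABS}; see also \cite{ABS2,BS}. The others are checked by substitution.
\begin{itemize}
\item[(P1)] $Q(x,u,v,w;a,b)=Q(u,x,w,v;a,b)=-Q(x,v,u,w;b,a)$. In addition,
\[
T(x,u,v,w;a,b)=-T(x,u,v,w;-a,-b)=-T(x,v,w,u;b,b-a).
\]
\item[(P2)] $Q$ is consistent on cubes of any dimension. On a cube with parameters $a_1,a_2,a_3$ and any base vertex $x$, the tetrahedron equation $T(x,x_{13},x_{23},x_{12};a_1-a_3,a_2-a_3)=0$ holds.
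\item[(P3)] If $a,b,a-b\notin\Omega$, then $Q_vQ_w-QQ_{vw}$ is a non-zero multiple of $h(x,u;a)$, and $Q_uQ_v-QQ_{uv}$ is a non-zero multiple of $g(x,w;a-b)$.
\item[(P4)] If $a\notin\Omega$ and $u\neq v$, the solution of $Q(x,u,v,w;a,a+\ve)=0$ is
\[
w=x+\ve\,\frac{h(x;u,v;a)}{u-v}+O(\ve^2).
\]
\item[(P5)] For $\omega\in\Omega$ there is a M\"obius map $t_\omega$, with $t_\omega^2=\id$, such that $Q(x,u,v,w;a,b+\omega)=0$ is equivalent to $Q(x,u,t_\omega v,t_\omega w;a,b)=0$. It is multiplicative in $\omega$, with $t_{i\pi}(x)=t_{2{\sf K}}(x)=-x$ and $t_{i{\sf K}'}(x)=1/(kx)$.
\item[(P6)] The discriminant of $g(x,u;a)$ in $u$ is $4r(x)$, and $\Delta$ is the set of multiple roots of $r$ viewed as a binary quartic. We have $g(p,p;a)=0$ for all $a$ if and only if $p\in\Delta$. For fixed $a\notin\Omega$, the equation $g(p,p;a)=0$ has finitely many roots unless $T=Q1_0$.
\end{itemize}
By (P6), the equation $g(x,u;a)=0$ has a rational solution $u(x)$ only if $T=Q1_\delta$ or $T=Q3_0$. The solutions are then $u=G_a(x)$, where respectively
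\[
G_a(x)=x\pm\delta a,\qquad G_a(x)=e^{\pm a}x .
\]

We call the edge $xu$ \emph{regular} if $h(x,u;a)\ne0$. By (P3), a quad equation with a regular edge is a M\"obius bijection between the two other vertices, and this bijection depends holomorphically on all the data. An edge whose ends are algebraically independent is regular.

\subsection{Boundary equations}

A boundary triangle has two boundary vertices $x,z$ and one bulk vertex $y$. The edge $xy$ carries $a$ and the edge $yz$ carries $\sigma(a)$. Let $\Sigma\subset\CC$ be a domain. A \emph{boundary equation} consists of a non-constant holomorphic map $\sigma:\Sigma\to\CC$ and a relation
\[
z=F(x,y;a),\qquad \partial_xF\not\equiv0,
\]
where $F$ is rational in $x,y$ with coefficients meromorphic on $\Sigma$. The condition on $\partial_xF$ is the usual non-degeneracy: both boundary values occur in the relation. We abbreviate
\[
\ba=\sigma(a),\qquad\bb=\sigma(b),\qquad\alpha=a-\ba .
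\]

Take independent $x,y,u$ and generic $a,b\in\Sigma$. Put $z=F(x,y;a)$ and $z'=F(x,u;b)$, and define $m,\tilde u,\tilde y,w$ by
\begin{equation}\label{half}
\begin{aligned}
&Q(x,y,u,m;a,b)=0,&&Q(y,z,m,\tilde u;\ba,b)=0,\\
&Q(u,m,z',\tilde y;a,\bb)=0,&&Q(m,\tilde u,\tilde y,w;\ba,\bb)=0.
\end{aligned}
\end{equation}
Since $\partial_xF\not\equiv0$, the variables $y,z,m$ are algebraically independent. Hence so are $y,z,\tilde u$ and $y,m,\tilde u$. The same holds after exchanging $(y,a)$ with $(u,b)$. So all the edges between these vertices, other than those ending at $w$, are regular, and (\ref{half}) has a unique solution.

\begin{definition}[\cite{CCZ2}]
The boundary equation is boundary consistent, or integrable, if
\begin{equation}\label{bc}
w=F(z,\tilde u;b)=F(z',\tilde y;a)
\end{equation}
identically in $x,y,u,a,b$.
\end{definition}

The two conditions in (\ref{bc}) are interchanged by $(y,a)\leftrightarrow(u,b)$, so it is enough to impose the first. All our conclusions are analytic identities in $a$, and we shrink $\Sigma$ whenever convenient. In particular, we may assume that the rational functions of $x,y$ we meet have numerators and denominators that are holomorphic in $a$ and coprime for each $a$. They then have finitely many points of indeterminacy for each $a$.

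We first dispose of the case in which $Q(\,\cdot\,;a,\ba)$ is reducible for all $a$.

\begin{proposition}\label{trivial}
If $\sigma(a)=a+\omega$ with $\omega\in\Omega$, the only integrable boundary equation is $z=t_\omega(x)$.
\end{proposition}
\prf Let $z_0,z_0',\tilde u_0,\tilde y_0$ be the images of $z,z',\tilde u,\tilde y$ under $t_\omega$. By (P1) and (P5), the system (\ref{half}) becomes
\[
Q(x,y,u,m)=Q(y,z_0,m,\tilde u_0)=Q(u,m,z_0',\tilde y_0)=Q(m,\tilde u_0,\tilde y_0,w)=0,
\]
with parameters $(a,b)$ throughout. If $F=t_\omega(x)$, then $\tilde u_0=u$, $\tilde y_0=y$ and $w=x$, so (\ref{bc}) holds.

Otherwise put $b=a+\ve$ and $\varphi=h(x;y,u;a)/(y-u)$. Up to $O(\ve^2)$, property (P4) gives
\[
m=x+\ve\varphi,\qquad \tilde u_0=y+\ve\,\frac{h(y;z_0,x;a)}{z_0-x},\qquad w=x+2\ve\varphi,
\]
where the last formula also uses $\tilde y_0=u+O(\ve)$. To this order $F(z,\tilde u;b)$ is independent of $u$. But $\varphi$ depends on $u$, because $h(x,y;a)\neq0$. So (\ref{bc}) fails.
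\finprf

From now on we assume that $a,\ba,\alpha\notin\Omega$ and $\sigma'(a)\ne0$ on $\Sigma$.

\subsection{Folding maps}

The edge $xy$ is regular, so the equation
\begin{equation}\label{fold}
Q(x,y,c,z;a,\ba)=0,\qquad z=F(x,y;a),
\end{equation}
determines a rational function $c=K(x,y;a)$, possibly equal to $\infty$. Conversely, $K$ determines $F$. We call $K$ the \emph{folding map}. The relation $c=K(x,y;a)$ is the dual boundary equation of \cite{CKZ}, but here nothing is known in advance about its degree. The second part of the next proposition is a version of the dual consistency condition of \cite{CKZ}.

\begin{proposition}\label{dual}
We have $g(y,c;\alpha)\ne0$. Hence, for generic $\beta$, the equation
\begin{equation}\label{N}
T(u,y,c,\tilde u;a-\beta,\ba-\beta)=0
\end{equation}
defines a M\"obius transformation $N(\beta):u\mapsto\tilde u$. The boundary equation is integrable if and only if
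\begin{equation}\label{RE}
K\big(z,N(b)u;b\big)=N(\bb)\,K(x,u;b).
\end{equation}
\end{proposition}
\prf Suppose that $g(y,c;\alpha)=0$. Then $c$ depends on $y$ only, and by (P3) the bilinear form $Q(\,\cdot\,,y,c,\,\cdot\,;a,\ba)$ is degenerate. This form vanishes on the graph of the non-constant function $F(\,\cdot\,,y;a)$, so it is zero. By (P3) again, $h(x,y;a)=0$, which is absurd. The assertion about $N(\beta)$ now follows from (P3) for $T$.

Consider the four-dimensional cube with parameters $a,\ba,b,\bb$, in which $x$ has neighbours $y,c,u,v$. At first let these five values be independent. The vertices $z,z',m,\tilde u,\tilde y,w,\tilde v$ are reached from $x$ along the sets of directions
\[
\{a,\ba\},\ \{b,\bb\},\ \{a,b\},\ \{a,\ba,b\},\ \{a,b,\bb\},\ \{a,\ba,b,\bb\},\ \{a,\ba,\bb\}.
\]
By (P2) they satisfy (\ref{half}), the relations $\tilde u=N(b)u$ and $\tilde v=N(\bb)v$, and
\[
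Q(x,y,c,z;a,\ba)=Q(x,u,v,z';b,\bb)=Q(z,\tilde u,\tilde v,w;b,\bb)=0.
\]
Now specialize to $c=K(x,y;a)$ and $v=K(x,u;b)$. The seven vertices are computed in turn from faces with the regular edges $xy$, $xu$, $xy$, $yz$, $uz'$, $m\tilde u$, $z\tilde u$. So they stay well defined, and all the relations persist. As $z\tilde u$ is regular, $w=F(z,\tilde u;b)$ is equivalent to $\tilde v=K(z,\tilde u;b)$, which is (\ref{RE}).
\finprf

Equation (\ref{RE}) involves the bulk equation only through $T$ and the value of $z$. This is why the whole list can be treated at once.

\section{Integrable boundary equations for the ABS list}

\subsection{Method}

The transformations $N(b)$ and $N(\bb)$ both degenerate at $b=a$. Expanding (\ref{RE}) there turns out to give enough information to solve it. We write $\partial_2K$ for the derivative of $K$ in its second argument.

\begin{proposition}\label{first}
Let the boundary equation be integrable, and suppose that $K$ depends on $y$. Then $K(z,c;a)=y$. Moreover, with $v=K(x,u;a)$,
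\begin{equation}\label{ode}
\partial_aK(z,c;a)+\partial_2K(z,c;a)\,\frac{g(c;y,u;\alpha)}{y-u}
=-\sigma'(a)\,\frac{g(y;c,v;\alpha)}{c-v}.
\end{equation}
Consequently $K_a(x):=K(x,\,\cdot\,;a)$ is a M\"obius transformation, and
\begin{equation}\label{mult}
K_a(z)K_a(x)\ \text{ fixes $y$ with multiplier }-\sigma'(a).
\end{equation}
\end{proposition}
\prf By (P1), equation (\ref{N}) with $\beta=b$ can be written as $T(c,u,y,\tilde u;\ba-b,\ba-a)=0$. Put $b=a+\ve$. Since $g$ is odd in its parameter, (P4) gives
\[
N(b)u=c+\ve\,\frac{g(c;y,u;\alpha)}{y-u}+O(\ve^2).
\]
Exchange $(y,a)$ with $(c,\ba)$ and replace $b$ by $\bb$. Since $v\not\equiv c$, the same formula gives
\[
N(\bb)K(x,u;b)=y-\ve\,\sigma'(a)\,\frac{g(y;c,v;\alpha)}{c-v}+O(\ve^2).
\]
As $z$ is non-constant, $(z,c)$ is not a point of indeterminacy of $K$. The terms of order $0$ and $1$ in (\ref{RE}) are then $K(z,c;a)=y$ and (\ref{ode}).

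Because $g(y,c;\alpha)\ne0$, the two fractions in (\ref{ode}) are non-constant M\"obius functions of $u$ and of $v$ respectively. So $v$ is a M\"obius function of $u$. Finally, multiply (\ref{ode}) by $y-u$ and let $u\to y$. This gives
$\partial_2K(z,c;a)\,\partial_2K(x,y;a)=-\sigma'(a)$.
\finprf

Equation (\ref{ode}) is also a differential equation in $a$. We use it in the following form.

\begin{lemma}\label{rigid}
Let $K$ be as in Proposition \ref{first}, and let $a_0$ be generic. Let $K^\circ$ be the folding map of another integrable boundary equation with the same $\sigma$. Suppose that $K^\circ$ is holomorphic at $(x,y,a_0)$ for generic $x,y$, and that $K^\circ=K$ at $a=a_0$. Then $\partial_aK^\circ=\partial_aK$ at $a=a_0$.
\end{lemma}
\prf At $a_0$ the two boundary equations give the same $z$ and $c$. The map $(x,y)\mapsto(z,c)$ is dominant, because $y=K(z,c;a_0)$ and $z$ are independent. So $K^\circ$ is holomorphic at $(z,c,a_0)$, and the derivation of (\ref{ode}) applies to both equations at $a_0$. That formula expresses $\partial_aK$ at the generic point $(z,c)$ in terms of $\sigma$ and $K(\,\cdot\,,\cdot\,;a_0)$.
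\finprf

\subsection{Classification}

For $(\lambda_0:\lambda_1:\lambda_2)\in\CC\PP^2$, let $\Lambda(y,c;\theta)$ be the symmetric bilinear form in Table \ref{tabN}. Substitution in (\ref{typeQ}) shows that
\begin{equation}\label{Lam}
T(c_1,y,c,c_2;\theta,-\theta)=-s(2\theta)\,\Lambda(y,c;\theta)
\quad\text{for}\quad(\lambda_0,\lambda_1,\lambda_2)=\Big(1,-\frac{c_1+c_2}2,\,c_1c_2\Big).
\end{equation}
For generic $\theta$, the coefficients of $\lambda_0,\lambda_1,\lambda_2$ form a basis of the symmetric bilinear forms.

\begin{table}[htb]
\centering\renewcommand{\arraystretch}{1.7}
$\begin{array}{|c|c|}
\hline
\text{Type}&\Lambda(y,c;\theta)\\ \hline
Q1_\delta,\ H1\,(\delta=0),\ H2\,(\delta=1)&\lambda_0(yc+\delta^2\theta^2)+\lambda_1(y+c)+\lambda_2\\
Q2&\lambda_0\big(yc+\theta^2(y+c)-3\theta^4\big)+\lambda_1(y+c-2\theta^2)+\lambda_2\\
Q3_\delta&\lambda_0(yc+\delta^2\sinh^2\theta)+\lambda_1\frac{y+c}{\cosh\theta}+\lambda_2\\
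H3_0,\ H3_1&\lambda_0\,yc+\lambda_1\frac{y+c}{\cosh\theta}+\lambda_2\\
Q4&\lambda_0(yc+\sn^2\theta)+\lambda_1\frac{2\sn\theta}{\sn2\theta}(y+c)+\lambda_2(1+k^2yc\sn^2\theta)\\ \hline
\end{array}$
\caption{The projective plane of foldings}\label{tabN}
\end{table}

\begin{table}[htb]
\centering\small\renewcommand{\arraystretch}{1.9}
$\begin{array}{|c|c|c|c|}
\hline
\text{Type}&\sigma&\text{folding map}&\text{boundary equation}\\ \hline
Q1_\delta&a\ba=\nu^2&c-\xi=\frac\nu a(y-\xi),\ \ \xi=x\pm\delta\nu&z\pm\delta\nu-y=\frac\nu a(y-\xi)\\
Q3_0&(e^{2a}-1)(e^{2\ba}-1)=\nu^2&e^{\ba}c-x=\nu\,\frac{e^ay-x}{e^{2a}-1}&e^{\ba}z-y=\nu\,\frac{y-e^ax}{e^{2a}-1}\\
H3_1&e^{2a}+e^{2\ba}=\nu&e^{\ba}/c+e^a/y=-2x&2y(e^{\ba}z-e^ax)=e^{2a}-e^{2\ba}\\
H3_1&e^{2a}+e^{2\ba}=\nu&2x(e^{\ba}c-e^ay)=e^{2a}-e^{2\ba}&2xyz+e^az+e^{\ba}x=0\\ \hline
\end{array}$
\caption{Exceptional boundary equations; $\nu$ is a constant, non-zero in the first two rows}\label{tabE}
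\end{table}

\begin{theorem}\label{main}
Let $Q$ be an equation of the ABS list. A boundary equation is integrable if and only if it is of one of the following types, where $\mu\in\CC$ is a constant.
\begin{itemize}
\item[(O)] \emph{Trivial:} $\sigma(a)=a+\omega$ and $z=t_\omega(x)$, with $\omega\in\Omega$.
\item[(D)] \emph{Dirichlet:} $\sigma(a)=\mu-a$ and $z=\iota(x)$, where $\iota$ is any fixed M\"obius map with $\iota^2=\id$.
\item[(F)] \emph{Folding:} $\sigma(a)=\mu-a$ and $Q(x,y,c,z;a,\ba)=0$, where $c$ is given by
\[
\Lambda(y,c;a-\mu/2)=0
\]
for a constant $(\lambda_0:\lambda_1:\lambda_2)$ such that $\Lambda$ is non-degenerate for generic $a$. If $T\ne Q1_0$, one may also take $c=y$.
\item[(E)] \emph{Exceptional:} one of the equations in Table \ref{tabE}. For $Q1_0$ this is up to a constant M\"obius transformation of all fields. For $Q3_0$ it is up to inversion of all fields and change of sign of all lattice parameters.
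\item[(S)] \emph{Singular:} $\sigma$ is arbitrary but not as in (O). Either $Q(x,y,p,z;a,\ba)=0$ with a constant $p\in\Delta$, or else $T\in\{Q1_\delta,Q3_0\}$ and $z=G_\alpha(x)$.
\end{itemize}
\end{theorem}

The proof occupies the next two subsections. We first record some consequences, which are read off from the list and from (\ref{RE}).

\begin{corollary}
Every integrable boundary equation can be written as $q(x,y,z;a)=0$, with $q$ affine-linear in $x$ and in $z$ and of degree at most two in $y$. Outside type (O), its folding map has degree at most one in $y$, and it satisfies the boundary zero curvature equation $K_b(z)N(b)=N(\bb)K_b(x)$.
\end{corollary}

\begin{corollary}
For $Q4$, every integrable boundary equation not of type (O) has $\sigma(a)=\mu-a$. It is either a Dirichlet condition or $Q(x,y,c,z;a,\mu-a)=0$, where $c=y$ or
\[
c=-\frac{\lambda_1\psi\,y+\lambda_0\sn^2\theta+\lambda_2}{(\lambda_0+k^2\lambda_2\sn^2\theta)\,y+\lambda_1\psi},
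\qquad\theta=a-\frac\mu2,\qquad\psi=\frac{2\sn\theta}{\sn2\theta}.
\]
\end{corollary}

In type (F), the dual relation $c=K_a(y)$ can itself be read as a boundary equation $z=K_a(x)$. By the theorem, this equation is integrable only if $K_a$ does not depend on $a$. For $Q4$, that happens at just three points of the plane, namely $c=-y$ and $c=\pm1/(ky)$. So integrable boundary equations do not in general come in integrable dual pairs. A simple example is the following boundary equation for $H2$, with $\sigma(a)=-a$ and $yc=-a^2$:
\[
(x-z)(y^2+a^2)=2a\big(y(x+z)+y^2-a^2\big).
\]

Formula (\ref{Lam}) explains the parameters. Let $\mu/2\notin\Omega$ and let $c_1,c_2$ be generic constants. By (P2), the corresponding folding is obtained by eliminating $n$ from
\[
Q(x,y,c_1,n;a,\mu/2)=0,\qquad Q(y,z,n,c_2;\ba,\mu/2)=0.
\]
In other words, a B\"acklund transformation with parameter $\mu/2$ takes the boundary values $x,z$ to the Dirichlet data $c_1,c_2$.

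Finally, in the variables $a$ or $e^{2a}$, the maps $\sigma$ of Table \ref{tabE} are among those found in \cite{CCZ1} for the Yang--Baxter maps $F_I$--$F_{III}$. The first row of the table is in \cite{CCZ2}.

\subsection{Proof of integrability}

Type (O) is covered by Proposition \ref{trivial}. For the next two cases, apply (P2) at the vertex $m$ of (\ref{half}). Its edges to $u,y,\tilde u,\tilde y$ are regular and carry $a,b,\ba,\bb$. Defining $n$ by $Q(m,u,\tilde u,n;a,\ba)=0$, we get
\begin{equation}\label{two}
T(m,x,z,n;a-b,\ba-b)=0,\qquad T(m,z',w,n;a-\bb,\ba-\bb)=0.
\end{equation}

\paragraph{Type (D).} Here $z'=z$, $a-\bb=b-\ba$ and $\ba-\bb=b-a$. By (P1), the second equation in (\ref{two}) reads $T(m,w,z,n;a-b,\ba-b)=0$. Since $m$ and $z$ are independent, comparison with the first equation gives $w=x=\iota(z)$.

\paragraph{Type (S).} For $T=Q1_\delta$ or $Q3_0$, substitution gives $T(m,G_\gamma n,G_\beta n,n;\beta,\gamma)=0$ identically. Let $F=G_\alpha(x)$. The first equation in (\ref{two}) then gives $n=G_{b-\ba}(x)$. Hence $z'=G_{\ba-\bb}(n)$, and the second equation gives $w=G_{a-\bb}(n)=G_{b-\bb}(z)$, as required.

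Next let $K=p\in\Delta$. Since $g(y,p;\alpha)\not\equiv0$, the function $F$ depends on $x$. Equation (\ref{RE}) says that $N(\bb)p=p$. By inversion for $T=Q3_0$, or a M\"obius transformation for $T=Q1_0$, we may take $p=\infty$. The polynomial $T(v,y,c,\tilde v)$ has no cubic or quartic terms, and its coefficient of $vc$ is non-zero. So $v=c=\infty$ forces $\tilde v=\infty$.

\paragraph{Type (F).} For generic $a$, the map $G_\alpha$ is not a non-trivial involution, and it is the identity only for $T=Q1_0$. So $g(y,c;\alpha)\not\equiv0$ for all the listed foldings, and $F$ depends on $x$. Equation (\ref{RE}) becomes
\begin{equation}\label{REconst}
K_b\,N(b)=N(\bb)\,K_b\qquad\text{when }c=K_a(y).
\end{equation}
This involves only $T$, and $N$ depends only on differences of parameters. We may therefore assume $\mu=0$. If $c=y$, then $N(-b)=N(b)$ by (P1), and (\ref{REconst}) holds.

For the other foldings, consider the bulk equation $T$ with the Dirichlet condition $z=\iota(x)$ and $\sigma(a)=-a$. We have just shown that this is integrable. By (\ref{Lam}), its folding map is given by $\Lambda(y,c;a)=0$ with $\{c_1,c_2\}=\{x,\iota(x)\}$. In particular, the folding map is the same at $x$ and at $z$. So (\ref{RE}) for this Dirichlet condition is exactly (\ref{REconst}) for these $c_1,c_2$. As $\iota$ and $x$ vary, we obtain a dense set of points $(\lambda_0:\lambda_1:\lambda_2)$. The remaining points follow by continuity.

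\paragraph{Type (E).} In each row of Table \ref{tabE}, the polynomial $Q(x,y,c,z;a,\ba)$ vanishes when $c=K_a(x)y$ and $y=K_a(z)c$. This is a direct substitution, carried out in case (e) below. Eliminating $c$ gives the last column of the table. It remains to check (\ref{RE}).

If $T=Q1_\delta$, put $B=b$, $U=u$, $\tilde U=\tilde u$. If $T=Q3_0$, put $B=e^{2b}$, $U=e^bu$, $\tilde U=e^b\tilde u$. In the third row we first invert $y,c,u,\tilde u,v,\tilde v$, which preserves $T$. Let $A,\bar A,\bar B$ be the values of $B$ at $a,\ba,\bb$, and define $V,\tilde V$ from $v,\tilde v$ in the same way using $\bb$. Equation (\ref{N}) with $\beta=b$ takes the form
\begin{equation}\label{normal}
\big(U-f(B)\big)\big(\tilde U-\tilde f(B)\big)=\eta\,(B-A)(B-\bar A).
\end{equation}
Here $\eta$ is independent of $B$, and $f,\tilde f$ are affine functions. Their values $(f(A),f(\bar A),\tilde f(A),\tilde f(\bar A))$ are $(y,c,c,y)$ for $T=Q1_\delta$, and $(e^ay,e^{\ba}c,e^ac,e^{\ba}y)$ for $T=Q3_0$.

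In these coordinates $K_b(x)$ is an affine map $V=\phi_{b,x}(U)$. In the four rows it is
\[
\xi+\frac{\nu(U-\xi)}B,\qquad x+\frac{\nu(U-x)}{B-1},\qquad -U-2x,\qquad U+\frac{B-\bar B}{2x}.
\]
In each case its slope $\kappa_b$ satisfies
\begin{equation}\label{slope}
(\bar B-A)(\bar B-\bar A)=\kappa_b^2\,(B-A)(B-\bar A).
\end{equation}
For an affine function $f$ and generic $b$, the relation $f(\bar B)=\phi_{b,x}(f(B))$ is equivalent, in the four rows, to
\[
f(0)-\xi=\nu f',\qquad f(1)-x=\nu f',\qquad f(\nu/2)=-x,\qquad f'=-\frac1{2x}.
\]
These conditions do not involve $b$. The relation holds at $b=a$, where it says $c=K_a(x)y$, so it holds for all $b$. In the same way, $y=K_a(z)c$ gives $\tilde f(\bar B)=\phi_{b,z}(\tilde f(B))$ for all $b$. Thus $V=\phi_{b,x}(U)$ and $\tilde V=\phi_{b,z}(\tilde U)$ satisfy
\[
V-f(\bar B)=\kappa_b\big(U-f(B)\big),\qquad \tilde V-\tilde f(\bar B)=\kappa_b\big(\tilde U-\tilde f(B)\big).
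\]
By (\ref{slope}), the pair $(V,\tilde V)$ solves (\ref{normal}) with $\bar B$ in place of $B$. This is (\ref{RE}).

\subsection{Proof of completeness}

Take an integrable boundary equation not of type (O). We distinguish five cases.

\paragraph{(a) Neither $K$ nor $F$ depends on $y$.} Then (\ref{fold}) holds for all $y$ with $x,c,z$ fixed, so $Q=Q_y=0$. By (P3), $g(x,z;\alpha)=0$. Since $z$ is rational in $x$, we get $z=G_\alpha(x)$, which is of type (S).

\paragraph{(b) $F$ depends on $y$, and $K$ does not.} Let $b\to a$ in (\ref{half}). Then $m\to x$, so $\tilde u$ and $\tilde y$ both tend to $c=K(x;a)$. Hence (\ref{bc}) gives $F(z,c;a)=F(z',c;a)$. Here $x,z,z'$ are independent, so $F(\,\cdot\,,c;a)$ is constant. As $\partial_xF\not\equiv0$, this is possible for finitely many $c$ only. Therefore $c=p_a$ does not depend on $x$.

Equation (\ref{RE}) now says that $T(p_b,y,p_a,p_b;a-\bb,\ba-\bb)=0$ for all $y$. By (P3),
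\[
g(p_b,p_b;\alpha)=0,\qquad g(p_b,p_a;\ba-\bb)=0.
\]
If $T\neq Q1_0$, the first equation and (P6) show that $p_b$ is a constant $p$. If $T=Q1_0$, the second equation shows the same. The second equation and (P6) then give $p\in\Delta$. This is type (S).

\medskip
In the remaining cases $K$ depends on $y$, and Proposition \ref{first} applies.

\paragraph{(c) $F$ does not depend on $y$.} Write $z=\iota_a(x)$. By (\ref{mult}), $K_a(z)K_a(x)$ fixes every $y$, so $\sigma'=-1$. The relation $K(z,c;a)=y$ means that $Q(z,c,y,\iota_a(z);a,\ba)=0$. By (P1) we also have $Q(z,c,y,x;a,\ba)=0$. The edge $zc$ is regular, so $\iota_a^2=\id$.

Apply Lemma \ref{rigid} to the Dirichlet condition with the constant map $\iota_{a_0}$. Since $K$ determines $F$, we get $\partial_a\iota_a=0$ at every generic $a_0$. This is type (D).

\paragraph{(d) $F$ depends on $y$, and $K$ does not depend on $x$.} By (\ref{mult}), $K_a^2=\id$ and $\sigma'=-1$. If $K_a=\id$, then $c=y$, and $g(y,c;\alpha)\neq0$ excludes $T=Q1_0$. Otherwise the graph of $K_a$ is defined by a non-degenerate symmetric bilinear form. We write this form as $\Lambda(y,c;a-\mu/2)$, with a point $\lambda(a)\in\CC\PP^2$ that is locally holomorphic in $a$. Lemma \ref{rigid}, applied to the folding with the constant parameter $\lambda(a_0)$, gives $\lambda'(a_0)=0$. This is type (F).

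\paragraph{(e) $F$ depends on $y$, and $K$ depends on $x$.} Fix a generic $a$. Now $x$ and $z$ are independent. By (\ref{mult}), the invariant $\tr^2/\det$ of $K_a(z)K_a(x)$ does not depend on them. Lift $K_a(x)$ to $M(x)\in SL_2(\CC)$ for $x$ in a disc. Then $\tr M(z)M(x)$ is constant, and taking $z=x$ shows that $\tr M(x)$ is constant.

It follows that the differences $M(x)-M(x')$ are traceless, and that they are orthogonal under the trace form to each other and to every $M(x)$. A totally isotropic subspace of $\mathfrak{sl}_2$ has dimension at most one. So these differences are multiples of one nilpotent matrix $E\ne0$, and $\tr EM(x)=0$. Thus every $M(x)$ preserves $\ker E$, which is a point $p\in\CC\PP^1$.

Choose a M\"obius coordinate with pole at $p$, and let $Y,C$ be the coordinates of $y,c$. Then (\ref{mult}) becomes
\begin{equation}\label{plane0}
C=\kappa Y+X(x),\qquad Y=\kappa C+X(z),\qquad\kappa^2=-\sigma'(a),
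\end{equation}
where $\kappa\ne0$ is independent of $x$, and $X$ is a non-constant rational function. Hence $X(z)=(1-\kappa^2)Y-\kappa X(x)$. Since $x$ and $z$ are independent, $\kappa^2\ne1$. Since $z$ is rational in $y$, the function $X$ has degree one. Let $q$ be its pole.

In the coordinates $X(x),Y,C,X(z)$, the multi-affine polynomial $Q(x,y,c,z;a,\ba)$ vanishes on the plane (\ref{plane0}). On this plane the four coordinates have pairwise non-proportional linear parts. So their product is non-zero, and their four triple products are linearly independent. Therefore $Q$ has no quartic or cubic terms in these coordinates. Equivalently, $Q$ vanishes to second order at $(q,p,p,q)$. The biquadratics in (P3) then vanish to second order at the corresponding points. By (P6),
\[
p,q\in\Delta,\qquad h(q,p;a)=0.
\]
This excludes $Q4$.

We now go through the other possibilities. We reuse the letters $x,z$ and $y,c$ for the standard coordinates with poles at $q$ and $p$. These are the fields themselves for a pole at $\infty$, and their inverses for a pole at $0$. The plane is
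\[
c=\kappa y+\tau x+\rho,\qquad y=\kappa c+\tau z+\rho,\qquad\tau\ne0.
\]
After shrinking $\Sigma$, all these data are holomorphic in $a$, so discrete choices are constant. On the parallel plane through the origin we have
\begin{equation}\label{quadr}
\begin{aligned}
\tau(xy+cz)&=2yc-\kappa(y^2+c^2),&\tau(xc+yz)&=y^2+c^2-2\kappa yc,\\
\tau^2xz&=(1+\kappa^2)yc-\kappa(y^2+c^2),&\tau(x-z)&=(1+\kappa)(c-y).
\end{aligned}
\end{equation}
The quadratic part of $Q$ must vanish there. We will also use the following fact. If a non-degenerate quadratic form on $\CC^4$ is constant on an affine plane, then the plane passes through the origin. Indeed, the direction of the plane is isotropic and equal to its own orthogonal complement.

\medskip\noindent\emph{Type Q.} Here $h(q,p;a)=0$ forces $q=p$. Using the symmetries of $Q3_0$ and $Q1_0$, we may take $p=\infty$. Put $(s_1,s_2,s_3)=(s(a),s(\ba),s(\alpha))$. By (\ref{quadr}), the quadratic part vanishes if and only if
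\[
\tau(\kappa s_1+s_2)=\kappa s_3,\qquad 2\tau(s_1+\kappa s_2)=(1+\kappa^2+\tau^2)s_3.
\]
Eliminating $\tau$ and using $s_1^2+s_2^2-s_3^2=2s'(\alpha)s_1s_2$, we get
\[
s_1^2\kappa^4-2s'(\alpha)s_1s_2\kappa^2+s_2^2=0.
\]

For $Q1_\delta$ and $Q2$ this gives $\kappa^2=\ba/a$ and $\tau=1-\kappa$. The plane is then invariant under a common translation of the four fields. Such a translation changes $Q2$ by a non-zero constant, so $Q2$ is excluded. On the plane, $Q1_\delta$ equals
\[
a\,\frac{1+\kappa}{1-\kappa}\,\big(\delta^2a^2\kappa^2(1-\kappa)^2-\rho^2\big).
\]
The equation $\sigma'=-\ba/a$ gives $a\ba=\nu^2$. We choose the sign of $\nu$ so that $\kappa=\nu/a$, and then $\rho=\pm\delta\nu(1-\kappa)$. This is the first row of Table \ref{tabE}. For $\delta=0$, the point $p$ that we moved to $\infty$ might depend on $a$. Lemma \ref{rigid}, applied to the solution with the constant point $p(a_0)$, shows that it does not.

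For $Q3_\delta$ there is no linear part. The quadratic part is non-degenerate, since its determinant is a non-zero multiple of $(s_1s_2s_3)^2$. So $\rho=0$ and $\delta=0$. We have $\kappa^2=e^{\pm\alpha}s_2/s_1$, and changing the sign of the parameters reduces us to the upper sign. Then $\sigma'=-\kappa^2$ integrates to $(e^{2a}-1)(e^{2\ba}-1)=\nu^2$, and
\[
\kappa=\frac{\nu e^{\alpha}}{e^{2a}-1},\qquad\tau=e^{-\ba}\Big(1-\frac\nu{e^{2a}-1}\Big).
\]
This is the second row.

\medskip\noindent\emph{$H1$ and $H2$.} If $p=q=\infty$, the quadratic part is $(x-z)(y-c)$, which does not vanish by (\ref{quadr}). The only other possibility is $H1$ with exactly one of $p,q$ finite, and we may translate that point to $0$. Then $Q$ becomes $-(x-z)(y-c)-\alpha\,yc$ or $-(x-z)(y-c)-\alpha\,xz$. By (\ref{quadr}), the first term restricts to a multiple of a square. The second is a product of two independent linear forms. So the sum does not vanish.

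\medskip\noindent\emph{$H3_\delta$.} If $p=q$, then $p=\infty$, or else $p=0$ and $\delta=0$. In both cases the quadratic part is $e^a(xy+cz)-e^{\ba}(xc+yz)$. Its vanishing requires $\kappa=-e^{\alpha}=-e^{-\alpha}$, which contradicts $\kappa^2\ne1$.

If $p\ne q$, put $D=e^{2a}-e^{2\ba}$. Then $Q$ becomes the non-degenerate quadratic form
\[
x(e^ac-e^{\ba}y)+z(e^ay-e^{\ba}c)+\delta D\cdot
\begin{cases}yc,&(q,p)=(\infty,0),\\ xz,&(q,p)=(0,\infty),\end{cases}
\]
so $\rho=0$. By (\ref{quadr}) and $\kappa^2\neq1$, this form vanishes on the plane if and only if, respectively,
\[
\kappa=-e^\alpha,\quad\delta\tau=-2e^{-\ba},\qquad\text{or}\qquad\kappa=e^\alpha,\quad2\tau=\delta De^{-\ba}.
\]
In both cases $\delta=1$, and $\sigma'=-e^{2\alpha}$ integrates to $e^{2a}+e^{2\ba}=\nu$. These are the last two rows of Table \ref{tabE}.

This completes the proof of Theorem \ref{main}.
\finprf

\section*{Conclusions and perspectives}

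We have found all non-degenerate rational boundary equations that are consistent with an equation of the ABS list. The key step is the multiplier condition (\ref{mult}). It explains why the reflection $a\mapsto\mu-a$ is the generic behaviour of the lattice parameter, and it reduces the exceptions to finding planes on a quadric.

Three kinds of boundary conditions lie outside our theorem: the degenerate equations of \cite{SZ}, multi-valued algebraic relations, and boundaries along which two different equations alternate. The expansion (\ref{ode}) is local, so it may be useful for the last two. It would also be interesting to apply it to the rhombic-symmetric equations of \cite{ABS2} and to multi-component systems.

The foldings of Table \ref{tabN} can be placed at both ends of a strip, as in the open boundary reductions of \cite{CKZ}. For $Q4$ this gives maps with two free parameters at each boundary. Their Liouville integrability remains to be studied, as does the reflection of lattice solitons by these boundaries, a question raised in \cite{CCZ1}.

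\end{document}
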